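\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bessel phases and Weyl's law]{Bessel phases and Weyl's law for balls and all spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the remainder estimates of Guo, Jiang, Wang and Yang in the two-term Weyl law for the Dirichlet and Neumann Laplacians on balls and spherical shells in $\mathbb{R}^d$, $d\geq 2$. One argument covers both domains and both boundary conditions, and it uses no uniform asymptotics of zeros of Bessel functions. It also removes the rationality assumption made for shells: the remainder is $O_\epsilon(\mu^{d-2+2\theta^*+\epsilon})$, with $2\theta^*=0.628966\cdots$, for every ratio of the radii.
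\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $\mathscr{D}\subset\mathbb{R}^d$, $d\geq 2$, be a bounded smooth domain, and let $\mathscr{N}_{\mathscr{D}}(\mu)$ be the number of eigenvalues, not exceeding $\mu^2$ and counted with multiplicity, of its Dirichlet or Neumann Laplacian. With $\omega_k$ the volume of the $k$-dimensional unit ball, we define the Weyl remainder $\mathscr{R}_{\mathscr{D}}(\mu)$ by
\begin{equation}\label{weyl}
\mathscr{N}_{\mathscr{D}}(\mu)=\frac{\omega_d}{(2\pi)^d}|\mathscr{D}|\mu^d\mp\frac{\omega_{d-1}}{4(2\pi)^{d-1}}|\partial\mathscr{D}|\mu^{d-1}+\mathscr{R}_{\mathscr{D}}(\mu).
\end{equation}
Here and below, the upper sign in $\mp$ belongs to the Dirichlet problem and the lower sign to the Neumann problem. Ivrii \cite{Ivrii} proved that $\mathscr{R}_{\mathscr{D}}(\mu)=o(\mu^{d-1})$ if the periodic billiard trajectories have measure zero.

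Separation of variables gives much more for rotationally symmetric domains. For the Dirichlet problem on a disk, the bound $O(\mu^{2/3})$ is due to Kuznetsov and Fedosov \cite{KF} and to Colin de Verdi\`ere \cite{CdV}. The exponent was lowered by Guo, Wang and Wang \cite{GWW}, and then to $131/208+\epsilon$ by Guo, M\"uller, Wang and Wang \cite{GMWW}, using Huxley's work \cite{Huxley} on lattice points. The paper \cite{GMWW} also treats annuli, and Guo \cite{Guo} treats balls of higher dimension.

The strongest results so far are those of Guo, Jiang, Wang and Yang \cite{GJWY}. Write
\begin{equation*}
\mathbb{B}=\{x\in\mathbb{R}^d:|x|<R\},\qquad \mathbb{S}=\{x\in\mathbb{R}^d:r<|x|<R\},
\end{equation*}
and let $\theta^*=0.3144831759\cdots$ be the exponent of Li and Yang \cite{LY} in the Gauss circle problem. It is the solution in $[0.3,0.35]$ of
\begin{equation}\label{theta}
\theta^*=\frac{51}{200}+\frac{8\theta^*}{25}-\frac{1}{200}\left(5\sqrt{8\theta^*-1}-\sqrt{2(1+14\theta^*)}\right)^2.
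\end{equation}
Theorem 1.1 of \cite{GJWY} gives, for both boundary conditions, the bound $O_\epsilon(\mu^{d-2+2\theta^*+\epsilon})$ for balls and for shells with $\pi^{-1}\arccos(r/R)\in\mathbb{Q}$, and the bound $O(\mu^{d-2+2/3})$ for the other shells. We prove the following.

\begin{theorem}\label{main}
Let $d\geq 2$, and let $\mathscr{D}$ be any ball $\mathbb{B}$ or any spherical shell $\mathbb{S}$ in $\mathbb{R}^d$. For the Dirichlet and for the Neumann Laplacian, and for every $\epsilon>0$,
\begin{equation*}
\mathscr{R}_{\mathscr{D}}(\mu)=O_\epsilon\left(\mu^{d-2+2\theta^*+\epsilon}\right).
\end{equation*}
\end{theorem}

\begin{remark}
Since $2\theta^*<2/3$, this contains all of \cite[Theorem 1.1]{GJWY}. No result of \cite{GJWY} is used. Apart from textbook facts, our only input is the exponential sum estimate in the preprint \cite{LY}, on which \cite{GJWY} also rests. We use it under its original hypotheses; it is stated as Theorem \ref{LY} below. The bound $O(\mu^{d-2+2/3})$ does not depend on it (Remark \ref{last}).
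\end{remark}

The proof in \cite{GJWY} approximates the zeros of cross-products of Bessel functions in four regimes, labels them by means of the argument principle, and compares the eigenvalue count with a count of variably shifted lattice points. The latter is carried out along lines of a rational direction, and needs a version of the estimate of \cite{LY} obtained by going through its proof again. We replace these steps by three observations.

First, individual eigenvalues need not be located. For each angular momentum, the number of eigenvalues up to $\mu^2$ is exactly the integer part of a difference of two phases. Away from the turning point the phases are given by the Liouville--Green approximation or by convexity, and near it a bounded error is enough. Counting by phases is not new. Filonov, Levitin, Polterovich and Sher used it for P\'olya's conjecture on balls \cite{FLPS1} and on annuli \cite{FLPS3}; see also \cite{DS,Li} for the Neumann problem on annuli and shells. The idea of comparing solutions at infinity appears in \cite{Filonov,FLPS2}, and \cite{FLPS2} contains explicit enclosures of the phases in the oscillatory range. We include a direct proof of the cruder estimates that we need.

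Second, the resulting boundary curve has points of infinite curvature, and the slope at one of them is $-\pi^{-1}\arccos(r/R)$. This is the source of the rationality assumption in \cite{GMWW,GJWY}. At relative distance $Q^{-2}$ from such a point we split the summation variable into residue classes modulo $Q$, whatever the slope may be. Each class then sees an arc with the proportions of an arc of a circle of radius $\mu/Q^3$. The total cost is $\sum_Q Q(\mu/Q^3)^{2\theta^*+\epsilon}$ over dyadic $Q$, and this series is dominated by its first term.

Third, the nondegeneracy hypothesis of \cite{LY}, which fails for the functions that occur in \cite{GJWY}, can be restored by adding to the phase a linear function with integer slope. This leaves the sum unchanged. Such shears, like the exchange of the two axes that we also use, are standard devices in lattice point problems.

The phases are estimated in Section \ref{sec2} and related to the spectrum in Section \ref{sec3}. Theorem \ref{main} is proved in Section \ref{sec4} by means of a bound for rounding error sums, which is derived independently in Section \ref{sec5}.

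\medskip

\emph{Notations:} We write $f\lesssim g$ or $f=O(g)$ if $|f|\leq Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $d$, $r$, $R$ and $\epsilon$. We put $e(t)=e^{2\pi it}$ and $\psi(t)=t-\lfloor t\rfloor-1/2$. The ball is treated as the case $r=0$, and $\delta=d/2-1$ throughout.

\section{Phases of Bessel functions}\label{zeros}\label{sec2}

Let $\nu\geq\delta$. In this section and the next, a dot stands for the operator $x\,\mathrm{d}/\mathrm{d}x$, so that Bessel's equation is
\begin{equation}\label{bessel}
\ddot v+(x^2-\nu^2)v=0.
\end{equation}
For $x>0$ set
\begin{equation*}
Z=-Y_\nu+iJ_\nu,\qquad \widetilde Z=\delta Z-\dot Z.
\end{equation*}
The Wronskian relation reads $\operatorname{Im}(\overline{Z}\dot Z)=2/\pi$. Hence $Z$ has no zeros, its argument is strictly increasing, and $\operatorname{Im}(\widetilde Z/Z)<0$. We define continuous arguments $\alpha=\alpha_\nu$ of $Z$ and $\beta=\beta_\nu$ of $\widetilde Z$ by the conditions
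\begin{equation}\label{branch}
\alpha(0+)=0,\qquad \alpha-\pi<\beta<\alpha,
\end{equation}
and we agree that $\alpha(0)=\beta(0)=0$.

We use two classical facts. The function $\alpha-\pi/2$ is the usual Bessel phase, so by \cite[\S10.18]{DLMF}, for fixed $\nu$ and $x\to\infty$,
\begin{equation}\label{hankel}
|Z(x)|\sim\sqrt{2/(\pi x)},\qquad \alpha(x)=x-\frac{\pi\nu}{2}+\frac{\pi}{4}+o(1).
\end{equation}
By \cite[9.3.31--9.3.34]{AS}, as $\nu\to\infty$,
\begin{equation}\label{cauchy}
-Y_\nu(\nu)\sim\sqrt3\,J_\nu(\nu),\qquad Y_\nu'(\nu)\sim\sqrt3\,J_\nu'(\nu).
\end{equation}
Finally, put
\begin{equation*}
G_x(\nu)=\frac1\pi\left(\sqrt{x^2-\nu^2}-\nu\arccos\frac{\nu}{x}\right)\quad\text{for $0\leq\nu<x$},
\end{equation*}
and $G_x(\nu)=0$ for $\nu\geq x$.

\begin{lemma}\label{phase}
The following estimates hold uniformly in $\nu\geq\delta$ and $x>0$.
\begin{enumerate}
\item If $x>\nu$ and $\eta:=x^{1/2}(x-\nu)^{-3/2}$ is at most a small constant $\eta_0>0$, then
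\begin{equation*}
\alpha(x)=\pi G_x(\nu)+\frac\pi4+O(\eta),\qquad \beta(x)=\pi G_x(\nu)-\frac\pi4+O(\eta).
\end{equation*}
\item For all $x$, both $\alpha(x)$ and $\beta(x)$ are equal to $\pi G_x(\nu)+O(1)$.
\item If $x<\nu$ and $\nu$ is sufficiently large, then $|\alpha(x)|+|\beta(x)|\lesssim\nu(\nu-x)^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the Liouville--Green argument (cf. \cite[Chapter 6]{Olver}). Put
\begin{equation*}
p=\sqrt{x^2-\nu^2},\qquad s=\pi G_x(\nu),\qquad W=\sqrt{\pi/2}\,e^{-i\pi/4}p^{1/2}Z.
\end{equation*}
Then $\dot s=p$ and $\dot p=x^2/p$. With $s$ as the variable, \eqref{bessel} becomes
\begin{equation*}
W_{ss}+W=-\chi W,\qquad \chi=\frac{5x^4}{4p^6}-\frac{x^2}{p^4}>0.
\end{equation*}
Since $\mathrm{d}s=p^2x^{-2}\,\mathrm{d}p$ and $x/p$ is nonincreasing,
\begin{equation*}
\int_s^\infty\chi\,\mathrm{d}\sigma\leq\frac{5x^2}{4p^2}\int_p^\infty\frac{\mathrm{d}t}{t^2}=\frac{5x^2}{4p^3}\leq\frac54\eta.
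\end{equation*}
By \eqref{hankel}, $W=e^{is}+o(1)$ as $s\to\infty$. Variation of constants therefore gives
\begin{equation*}
W(s)=e^{is}-\int_s^\infty\sin(\sigma-s)\chi(\sigma)W(\sigma)\,\mathrm{d}\sigma.
\end{equation*}
Note that $\eta$ decreases as $x$ increases. On the half-line where $\eta\leq\eta_0$, the integral equation gives first $|W|\leq2$, and then
\begin{equation*}
W=e^{is}(1+O(\eta)),\qquad W_s=e^{is}(i+O(\eta)).
\end{equation*}
Now $\alpha-s-\pi/4$ is a continuous argument of $We^{-is}$, and it tends to $0$ at infinity by \eqref{hankel}. So it is $O(\eta)$. Moreover, since $1/p\leq x^2/p^3\leq\eta$,
\begin{equation*}
\frac{\widetilde Z}{Z}=\delta+\frac{x^2}{2p^2}-p\frac{W_s}{W}=-ip\,(1+O(\eta)).
\end{equation*}
By \eqref{branch}, this means that $\beta-\alpha=-\pi/2+O(\eta)$.

(2) Let $x_0>\nu$ be the point at which $\eta=\eta_0$. By (1) we may assume that $x\leq x_0$. As $\mathrm{d}s/\mathrm{d}x=p/x$ is nondecreasing,
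\begin{equation*}
0\leq\pi G_x(\nu)\leq s(x_0)\leq(x_0-\nu)\frac{p(x_0)}{x_0}\leq\frac{\sqrt2}{\eta_0}.
\end{equation*}
Hence $0<\alpha(x)\leq\alpha(x_0)=O(1)$ by (1), and $|\beta-\alpha|<\pi$.

(3) Write $J=J_\nu$ and $y=-Y_\nu$. The functions $J$ and $\dot J$ are positive near $0$, so by \eqref{bessel} they are positive and increasing on $(0,\nu]$. By \eqref{cauchy}, $y$ and $-\dot y$ are positive at $\nu$, so by \eqref{bessel} they are positive and decreasing on $(0,\nu]$. Thus $Z=y+iJ$ and $\widetilde Z=(\delta y-\dot y)+i(\delta J-\dot J)$ have positive real parts on this interval, and \eqref{branch} forces $|\alpha|,|\beta|<\pi/2$. Bounding the angles by their tangents and using \eqref{cauchy} again, we get
\begin{equation}\label{ratio}
|\alpha(x)|,\ |\beta(x)|\leq\frac{J(x)}{y(x)}+\frac{\dot J(x)}{|\dot y(x)|}\lesssim\frac{J(x)}{J(\nu)}+\frac{\dot J(x)}{\dot J(\nu)}.
\end{equation}
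Let $x_1=(x+\nu)/2$, $\kappa=\nu(\nu-x)/2$ and $\ell=\log(x_1/x)\geq(\nu-x)/(2\nu)$. For $0\leq t\leq\ell$, equation \eqref{bessel} gives
\begin{equation*}
\frac{\mathrm{d}^2}{\mathrm{d}t^2}J(xe^t)\geq\kappa J(xe^t)\geq\kappa\left(J(x)+t\dot J(x)\right).
\end{equation*}
Integrating once gives $\dot J(x_1)\geq\frac12\kappa\ell^2\dot J(x)$, and integrating twice gives $J(x_1)\geq\frac12\kappa\ell^2J(x)$. Since $x_1<\nu$ and $\frac12\kappa\ell^2\geq(\nu-x)^3/(16\nu)$, the claim follows from \eqref{ratio}.
\end{proof}

\section{From spectrum counting to integer parts}\label{sec3}

From now on $n$ is a nonnegative integer and
\begin{equation*}
\nu=n+\delta.
\end{equation*}
Let $m_n$ be the dimension of the space of spherical harmonics of degree $n$. Thus $m_0=1$ and $m_n=2$ for $n\geq1$ if $d=2$, while
\begin{equation}\label{mult}
m_n=\frac{2\nu}{(d-2)!}\prod_{j=1}^{d-3}(n+j)\qquad\text{if $d\geq3$}.
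\end{equation}
In all cases $m_n$ is nondecreasing and $m_n\lesssim(n+1)^{d-2}$. Separation of variables leads to the equations
\begin{equation}\label{radial}
-\rho^{1-d}\left(\rho^{d-1}u'\right)'+\frac{n(n+d-2)}{\rho^2}u=\lambda^2u,\qquad r<\rho<R,
\end{equation}
with $u=0$ or $u'=0$ at the endpoints. If $r=0$, the condition at the inner endpoint is replaced by regularity. Let $N_n(\mu)$ be the number of eigenvalues $\lambda^2\leq\mu^2$ of this problem. All of them are at least $n^2/R^2$, so
\begin{equation}\label{separation}
\mathscr{N}_{\mathscr{D}}(\mu)=\sum_{0\leq n\leq R\mu}m_nN_n(\mu).
\end{equation}

\begin{lemma}\label{count}
For $\mu>0$ and $0\leq r<R$,
\begin{equation*}
N_n(\mu)=\left\lfloor\frac{\alpha_\nu(R\mu)-\alpha_\nu(r\mu)}{\pi}\right\rfloor
\quad\text{or}\quad
N_n(\mu)=\left\lfloor\frac{\beta_\nu(R\mu)-\beta_\nu(r\mu)}{\pi}\right\rfloor+1
\end{equation*}
in the Dirichlet or the Neumann case, respectively.
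\end{lemma}

\begin{proof}
Let $u\not\equiv0$ be a real solution of \eqref{radial} with $\lambda=\mu$ that satisfies the condition at $r$, and let $k$ be the number of its zeros in $(r,R]$. Sturm's oscillation theory (\cite[Chapter 8]{CL}) gives the following rule. In the Dirichlet case $N_n(\mu)=k$. In the Neumann case $N_n(\mu)=k+1$ if $u(R)\neq0$ and $u'(R)/u(R)\leq0$, and $N_n(\mu)=k$ otherwise. For $r=0$ the rule can be read off from $u=\rho^{-\delta}J_\nu(\mu\rho)$, because the function
\begin{equation*}
\frac{\dot J_\nu(x)}{J_\nu(x)}-\delta=n-2\sum_{j\geq1}\frac{x^2}{x_j^2-x^2}
\end{equation*}
starts at $n\geq0$ and decreases between its poles $x_j$, the positive zeros of $J_\nu$.

For real $\gamma$, the function $u(\rho)=\rho^{-\delta}\operatorname{Im}(e^{-i\gamma}Z(\mu\rho))$ solves \eqref{radial}, and
\begin{equation}\label{polar}
\rho^\delta u=|Z|\sin(\alpha-\gamma),\qquad -\rho^{\delta+1}u'=|\widetilde Z|\sin(\beta-\gamma),
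\end{equation}
where the right sides are evaluated at $\mu\rho$. The condition at $r$ holds if we take $\gamma=\alpha(r\mu)$ in the Dirichlet case and $\gamma=\beta(r\mu)$ in the Neumann case; for $r=0$ both choices give $\gamma=0$, the regular solution. In either case $\alpha-\gamma$ is strictly increasing and starts in $[0,\pi)$. Hence $k=\lfloor(\alpha(R\mu)-\gamma)/\pi\rfloor$, which is the Dirichlet formula.

In the Neumann case, \eqref{branch} shows that $(k-1)\pi<\beta(R\mu)-\gamma<(k+1)\pi$. By \eqref{polar} and \eqref{branch}, we have $u(R)\neq0$ and $u'(R)/u(R)\leq0$ exactly when $\beta(R\mu)-\gamma\geq k\pi$. This is the second formula.
\end{proof}

Define
\begin{equation*}
\Phi(\nu)=G_{R\mu}(\nu)-G_{r\mu}(\nu),\qquad
\Psi(\nu)=\Phi(\nu)+\frac12\mp\frac14\left(\mathbf{1}_{\nu<R\mu}+\mathbf{1}_{\nu<r\mu}\right),
\end{equation*}
and, for real $c$,
\begin{equation*}
\mathscr{P}(\mu,c)=\sum_{0\leq n\leq R\mu}m_n\lfloor\Psi(\nu)+c\rfloor.
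\end{equation*}

\begin{proposition}\label{sandwich}
There is a constant $C>0$ such that, for large $\mu$,
\begin{equation*}
\mathscr{P}\left(\mu,-C\mu^{-2/5}\right)-C\mu^{d-2+3/5}\leq\mathscr{N}_{\mathscr{D}}(\mu)\leq\mathscr{P}\left(\mu,C\mu^{-2/5}\right)+C\mu^{d-2+3/5}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $0\leq n\leq R\mu$. Suppose first that $\nu$ is at distance at least $\mu^{3/5}$ from both $r\mu$ and $R\mu$. We apply Lemma \ref{phase}(1) at $x=R\mu$ and, if $r>0$, part (1) or part (3) at $x=r\mu$. The errors are $O(\mu^{-2/5})$ and $O(\mu^{-4/5})$, respectively. Lemma \ref{count} then gives
\begin{equation*}
N_n(\mu)=\left\lfloor\Psi(\nu)+O\left(\mu^{-2/5}\right)\right\rfloor.
\end{equation*}
For the remaining $O(\mu^{3/5})$ values of $n$, Lemma \ref{phase}(2) gives $N_n(\mu)=\Psi(\nu)+O(1)$. The result follows from \eqref{separation}, the monotonicity of the integer part, and the bound $0<m_n\lesssim\mu^{d-2}$.
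\end{proof}

\section{Lattice counting and the two-term asymptotics}\label{sec4}

We now evaluate $\mathscr{P}(\mu,c)$. For $X>0$, the function $G_X$ is $C^1$ on $[0,\infty)$, and for $0\leq t<X$
\begin{equation}\label{derivatives}
\pi G_X''(t)=(X^2-t^2)^{-1/2},\qquad \pi G_X'''(t)=t(X^2-t^2)^{-3/2}.
\end{equation}

\subsection{The rounding errors}

\begin{proposition}\label{rounding}
Uniformly in $c\in\mathbb{R}$ and in intervals $I\subset[0,R\mu]$,
\begin{equation*}
\sum_{n:\,\nu\in I}\psi(\Phi(\nu)+c)\lesssim\mu^{2\theta^*+\epsilon}.
\end{equation*}
\end{proposition}

\begin{proof}
Cut $I$ at $r\mu$. It suffices to estimate $\sum_{\nu\in I}\psi(f(\nu)+c)$ for intervals $I\subset[0,X]$ in the two cases
\begin{equation*}
f=G_{R\mu},\ X=R\mu,\qquad\text{and}\qquad f=G_{R\mu}-G_{r\mu},\ X=r\mu>0.
\end{equation*}
In both cases $f'''$ does not change sign on $[0,X)$, and
\begin{equation}\label{sizes}
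|f''(t)|\asymp X^{-1/2}(X-t)^{-1/2},\qquad |f'''(t)|\lesssim X^{-1/2}(X-t)^{-3/2}.
\end{equation}
This follows from \eqref{derivatives}. In the second case one also uses that $G_{R\mu}^{(j)}\leq(r/R)G_{r\mu}^{(j)}$ on $[0,r\mu)$ for $j=2,3$, because $R^2\mu^2-t^2\geq(R/r)^2(r^2\mu^2-t^2)$.

Let $Q$ run over the numbers $1,2,4,\ldots$ with $Q^3\leq X$. The blocks
\begin{equation*}
B_Q=\left\{t:\frac{X}{4Q^2}<X-t\leq\frac{X}{Q^2}\right\}
\end{equation*}
cover $[0,X]$, apart from an interval of length at most $X^{1/3}$, on which we estimate trivially. On $B_Q$ we write $n=a+Qm$ with $0\leq a<Q$, and put $M=X/Q^3$. For each $a$, the function
\begin{equation*}
f_a(t)=f(\delta+a+Qt)+c
\end{equation*}
is then considered on an interval of length $3M/4$, where by \eqref{sizes}
\begin{equation*}
|f_a''|\asymp Q^2\cdot\frac{Q}{X}=\frac1M,\qquad |f_a'''|\lesssim Q^3\cdot\frac{Q^3}{X^2}=\frac1{M^2}.
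\end{equation*}
Theorem \ref{sawtooth} below, which assumes nothing about $f_a'$, bounds the contribution of each residue class by $O(M^{2\theta^*+\epsilon})$. Since $6\theta^*>1$, the total is
\begin{equation*}
\lesssim X^{1/3}+\sum_QQ\left(X/Q^3\right)^{2\theta^*+\epsilon}\lesssim X^{2\theta^*+\epsilon}.\qedhere
\end{equation*}
\end{proof}

\subsection{The main terms}

\begin{lemma}\label{smooth}
For $X\geq1$,
\begin{align}
\sum_{n\geq0}m_nG_X(\nu)&=\frac{\omega_d^2}{(2\pi)^d}X^d+O\left(X^{d-2}\right),\label{volume}\\
\sum_{n:\,\nu<X}m_n&=\frac{d\,\omega_d\,\omega_{d-1}}{(2\pi)^{d-1}}X^{d-1}+O\left(X^{d-2}\right).\label{surface}
\end{align}
\end{lemma}

\begin{proof}
We use the identities
\begin{equation}\label{omega}
\omega_d\,\omega_{d-1}=\frac{2(2\pi)^{d-1}}{d!},\qquad\int_0^{\pi/2}\sin^dt\,\mathrm{d}t=\frac{\omega_d}{2\omega_{d-1}}.
\end{equation}
The factors $n+j$ in \eqref{mult} are placed symmetrically about $\nu$. Hence, for $n\geq1$,
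\begin{equation*}
m_n=\frac{2\nu^{d-2}}{(d-2)!}+O\left(\nu^{d-4}\right),
\end{equation*}
with no error if $d\leq4$. Summing this gives \eqref{surface}. Next let $k(t)=t^{d-2}G_X(t)$. Since $G_X=O(X)$, the left side of \eqref{volume} is
\begin{equation*}
\frac{2}{(d-2)!}\left(\frac12k(\delta)+\sum_{n\geq1}k(\delta+n)\right)+O\left(X^{d-2}\right).
\end{equation*}
Indeed, the terms with $n=0$ agree exactly if $d=2$, and are $O(X)$ if $d\geq3$. By the trapezoidal rule, the expression in parentheses differs from $\int_\delta^\infty k$ by $O(\int|k''|)$, which is $O(X^{d-2})$ by \eqref{derivatives} and scaling. Also $\int_0^\delta k=O(X^{d-2})$. Finally, two integrations by parts give
\begin{equation*}
\frac{2}{(d-2)!}\int_0^\infty k(t)\,\mathrm{d}t=\frac{2}{d!}\int_0^Xt^dG_X''(t)\,\mathrm{d}t=\frac{2X^d}{\pi\,d!}\int_0^{\pi/2}\sin^dt\,\mathrm{d}t,
\end{equation*}
and \eqref{volume} follows from \eqref{omega}.
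\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\pm C\mu^{-2/5}$. Summing over $0\leq n\leq R\mu$, we have
\begin{equation*}
\mathscr{P}(\mu,c)=\sum m_n\left(\Psi(\nu)-\frac12\right)+c\sum m_n-\sum m_n\psi(\Psi(\nu)+c).
\end{equation*}
Recall that $|\mathscr{D}|=\omega_d(R^d-r^d)$ and $|\partial\mathscr{D}|=d\,\omega_d(R^{d-1}+r^{d-1})$. By Lemma \ref{smooth} with $X=R\mu$ and, if $r>0$, with $X=r\mu$, the first sum equals the two main terms of \eqref{weyl} up to $O(\mu^{d-2})$. The second term is $O(\mu^{d-2+3/5})$.

In the third sum, $\Psi-\Phi$ is constant on $[0,r\mu)$ and on $[r\mu,R\mu)$, and only $O(1)$ terms have $\nu\geq R\mu$. The weights $m_n$ are monotone and $O(\mu^{d-2})$. So partial summation and Proposition \ref{rounding} bound this sum by $O(\mu^{d-2+2\theta^*+\epsilon})$. Since $3/5<2\theta^*$, the theorem follows from Proposition \ref{sandwich}.
\end{proof}

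\section{Rounding error sums along convex arcs}\label{sec5}

It remains to prove the following bound. In this section the implied constants depend only on $\epsilon$ and on the constants in the hypotheses.

\begin{theorem}\label{sawtooth}
Let $M\geq1$, and let $f$ be a real $C^3$ function on a compact interval $I_0$ of length $\asymp M$. Suppose that $|f''|\asymp M^{-1}$, that $|f'''|\lesssim M^{-2}$, and that $f'''$ does not change sign. Then, for every interval $I\subset I_0$,
\begin{equation}\label{psibound}
\sum_{m\in I}\psi(f(m))\lesssim M^{2\theta^*+\epsilon}.
\end{equation}
\end{theorem}

We need the estimate of Li and Yang only in the balanced case $T=M^2$, where it takes the following form.

\begin{theorem}[{\cite[Theorem 4.2, Case (A)]{LY}}]\label{LY}
Fix $4\leq q\leq9/2$. Let $F$ be a real $C^3$ function on $[1,2]$ such that
\begin{equation}\label{hypotheses}
|F^{(j)}|\asymp1\quad(j=1,2,3),\qquad|F'F'''-3(F'')^2|\gtrsim1.
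\end{equation}
Let $M$ be large, $T=M^2$ and $H=MT^x$ with $-3/8\leq x\leq-5/16$. Put
\begin{equation}\label{S}
S=\sum_h\sum_me\left(hMF(m/M)\right),
\end{equation}
where $h$ and $m$ run over the integers in subintervals of $[H,2H]$ and $[M,2M]$. Then
\begin{equation*}
|S|/H\lesssim_qT^{E(x,q)+\epsilon}\left(1+T^{E_1(x,q)}\right)^{1/q},
\end{equation*}
where
\begin{align*}
E(x,q)&=\frac{51}{200}-\frac{8x}{25}+\frac{1+8x}{4q}+\frac{1-14x}{50(q-2)},\\
E_1(x,q)&=-\frac{47}{200}-\frac{24x}{25}-\frac{1-14x}{25(q-2)}.
\end{align*}
\end{theorem}

To compare this with \cite{LY}, take the two weights of bounded variation there to be indicator functions. For $T=M^2$, Case (A) only asks that $x\leq-49/164$. The remaining hypothesis is that $N^{6-q}$ be much larger than $H^{2q-6}(M^3/T)^{4-q}$, where $N$ is $H(M/H)^{41/25}T^{-49/100}$ up to a power of $\log T$. It holds with a power of $T$ to spare, because $106-51q+(216-136q)x\geq1/4$ in the stated ranges.

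\begin{lemma}\label{nondegenerate}
The bound \eqref{psibound} holds if, in addition, $|f'''|\asymp M^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $M$ is large. After dropping $O(1)$ terms, translating by an integer and changing $M$ by a bounded factor, we have $I_0=[M,2M]$. Put $F(t)=f(Mt)/M$, so that $|F''|\asymp|F'''|\asymp1$. Adding $kt$ to $f(t)$, with $k\in\mathbb{Z}$, adds $k$ to $F'$ and does not change the sum in \eqref{psibound}. Since $F'$ varies by $O(1)$, we can thus arrange that $K\leq F'\leq K+O(1)$, where $K$ is a constant so large that $|F'F'''|\geq3(F'')^2+1$. Now \eqref{hypotheses} holds.

Vaaler's trigonometric approximation of $\psi$ (\cite[Theorem 18]{Vaaler}) and partial summation in $h$ give, for any integer $L\geq1$,
\begin{equation}\label{vaaler}
\sum_{m\in I}\psi(f(m))\lesssim\frac ML+\sum_{H=2^j\leq L}\frac{\max|S|}{H},
\end{equation}
the maximum being over the sums \eqref{S}. Take $L=\lfloor M^{1-2\theta^*}\rfloor$ and write $H=MT^x$, so that $x\leq-\theta^*$. It suffices to show that $|S|/H\lesssim T^{\theta^*+\epsilon}$. This is the numerical computation behind \eqref{theta} (cf. \cite[Section 5]{LY}), which we arrange in three ranges.

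If $x\leq-3/8$, van der Corput's second derivative test (\cite[Theorem 2.2]{GK}), applied to the sum over $m$, gives
\begin{equation}\label{corput}
|S|/H\lesssim(HM)^{1/2}=T^{(1+x)/2}\leq T^{5/16}\leq T^{\theta^*}.
\end{equation}

If $-3/8\leq x\leq-1/3$, we use Theorem \ref{LY} with $q=4$. Then
\begin{equation*}
E_1=-\frac{51}{200}-\frac{17x}{25}\leq0,\qquad E=\frac{131}{400}+\frac{x}{25}\leq\frac{377}{1200}<\theta^*.
\end{equation*}

If $-1/3\leq x\leq-\theta^*$, we put $a=\sqrt{2(1+14\theta^*)}$ and $b=5\sqrt{8\theta^*-1}$, and use Theorem \ref{LY} with $q=2b/(b-a)=4.29\cdots$. For this $q$, the function $E_1$ decreases in $x$ and $E$ increases in $x$. Hence
\begin{equation*}
E_1\leq\frac{17}{200}-\frac{17}{75(q-2)}<0,\qquad E\leq E(-\theta^*,q)=\frac{51}{200}+\frac{8\theta^*}{25}-\frac{(b-a)^2}{200}=\theta^*,
\end{equation*}
the last equality being \eqref{theta}.
\end{proof}

The third derivative in \eqref{derivatives} vanishes at $t=0$, so Lemma \ref{nondegenerate} is not quite enough. We pass to the inverse function, as is done in \cite{GMWW,GJWY}.

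\begin{proof}[Proof of Theorem \ref{sawtooth}]
Replacing $f(t)$ by $f(-t)$ if necessary, we may assume that $f'''\leq0$. Adding an integer multiple of $t$, we may also assume that $1\leq f'\lesssim1$. The inverse function $\phi=f^{-1}$ is then defined on an interval of length $\asymp M$, and
\begin{equation*}
|\phi''|=\frac{|f''|}{(f')^3}\asymp\frac1M,\qquad\phi'''=\frac{3(f'')^2-f'f'''}{(f')^5}\asymp\frac1{M^2}.
\end{equation*}
So Lemma \ref{nondegenerate} applies to $-\phi$.

Up to $O(1)$ terms, $I$ is an interval $(a,b]$. The function $\psi(t)\psi(f(t))$ is bounded and right-continuous. As the left limit of $\psi$ at $t$ is $-\psi(-t)$, its jump at $t$ equals
\begin{equation*}
-\mathbf{1}_{t\in\mathbb{Z}}\,\psi(f(t))+\mathbf{1}_{f(t)\in\mathbb{Z}}\,\psi(-t).
\end{equation*}
Between the jumps its derivative is $\psi(f(t))+\psi(t)f'(t)$. Adding up its increments over $(a,b]$, we obtain
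\begin{multline*}
\sum_{a<m\leq b}\psi(f(m))-\sum_{f(a)<k\leq f(b)}\psi(-\phi(k))\\
=\int_{f(a)}^{f(b)}\psi(y)\phi'(y)\,\mathrm{d}y+\int_a^b\psi(t)f'(t)\,\mathrm{d}t+O(1).
\end{multline*}
Both integrals are $O(1)$ by the second mean value theorem, since $f'$ and $\phi'$ are monotone and bounded. The sum over $k$ is $O(M^{2\theta^*+\epsilon})$ by Lemma \ref{nondegenerate}.
\end{proof}

\begin{remark}\label{last}
The value of the exponent enters only through Lemma \ref{nondegenerate}. If that lemma holds with the bound $O(M^\kappa)$ for some $\kappa\geq3/5$, the same proof gives $\mathscr{R}_{\mathscr{D}}(\mu)=O(\mu^{d-2+\kappa})$ for all balls and shells. Taking $L=\lfloor M^{1/3}\rfloor$ in \eqref{vaaler} and using only the first inequality in \eqref{corput}, one gets $\kappa=2/3$ without any appeal to \cite{LY}. The exponent in the circle problem has recently been lowered in \cite{CGZZ,Wang}. The estimates there are formulated for the reciprocal phases of the circle and divisor problems, so we do not use them here.
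\end{remark}

\end{document}
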